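\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COROL}[THM]{Corollary}
\newtheorem{LEMME}[THM]{Lemma}
\theoremstyle{remark}
\newtheorem{REM}[THM]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hyp}[1]{\textbf{[#1]}}

\title{A H\"ormander theorem for coin-tossing schemes\\ and Richardson-Romberg extrapolation of quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak error expansions for discontinuous test functions are known for schemes whose innovations have an absolutely continuous component. For coin tosses, the simple random walk suggests a barrier at order $n^{-1/2}$. We show that this barrier is exceptional. If the Lie brackets of length at least two of the coefficients span $\R^d$ at the starting point, then every consistent one-step scheme with bounded innovations, however discrete, has a weak error expansion to all orders, uniformly over convex sets. For analytic hypoelliptic equations the condition is also necessary for this to hold for all schemes, and it fails exactly when some local coordinate of the diffusion is an affine function of time and of the driving noise. Under the condition, the Euler scheme with $\pm1$ increments has order one in Kolmogorov distance, cubature on Wiener space keeps its full order for digital payoffs, and multi-step Richardson-Romberg stochastic approximation applies to quantiles.
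\end{abstract}

\section{Statement of the Problem}

This paper studies the weak error of a discretization scheme when neither the test function nor the law of the scheme is smooth. Let $W$ be a $q$-dimensional Brownian motion and let $X$ be the $\R^d$-valued solution of
\begin{equation}\label{sde}
X_t=x_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s .
\end{equation}
Denote by $X^n_T$ the value at time $T$ of a scheme with time step $\Delta=T/n$.

The model problem is the computation of a quantile $\theta^*$ of the component $X^d_T$. A Robbins-Monro algorithm fed with copies of $X^n_T$ targets the quantile $\theta^{*,n}$ of the scheme. Its error is the sum of a statistical error and of the \emph{implicit discretization error} $\theta^{*,n}-\theta^*$, see \cite{Fri}. Frikha and Huang \cite{FH} showed that if the latter can be expanded in powers of $n^{-\alpha}$, then the multi-step Richardson-Romberg extrapolation of Pag\`es \cite{Pag} reaches the accuracy $\varepsilon$ at cost $\varepsilon^{-2-1/(\alpha R)}$, for any integer $R$. The method thus rests on an expansion of $\E f(X^n_T)-\E f(X_T)$ for an indicator function $f$. Weak error expansions are known in two situations.

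\begin{trivlist}
\item[-] \emph{The test function is smooth.} This is the setting of Talay and Tubaro \cite{TT}. Only the moments of the innovations matter.
\item[-] \emph{The innovations are smooth.} For the Euler scheme with Gaussian increments, Bally and Talay \cite{BT} reach bounded measurable $f$ under a H\"ormander condition, and Talay and Zheng \cite{TZ} treat quantiles. In the elliptic case, densities are expanded in \cite{KM1} and their derivatives in \cite{FH}. Konakov and Mammen \cite{KM2} allow other innovations with smooth densities. Bally and Rey \cite{BR} and Rey \cite{Rey} obtain rates in total variation when the law of the innovations dominates a multiple of Lebesgue measure on a ball.
\end{trivlist}

Some of the most familiar schemes are in neither situation when $f$ is discontinuous. One is the simplified Euler scheme \cite{KP},
\begin{equation}\label{euler}
Y_{k+1}=Y_k+\Delta\, b(Y_k)+\sqrt\Delta\,\sigma(Y_k)\zeta_{k+1},\qquad \zeta_k\ \text{i.i.d., uniform on }\{-1,1\}^q .
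\end{equation}
Another is cubature on Wiener space \cite{Kus,LV}, whose theory reaches Lipschitz test functions by means of graded time grids. These schemes have finitely supported laws, so Malliavin calculus and the parametrix do not apply to them. There is also a real obstruction. For $X=W$ the scheme \eqref{euler} has atoms of size $n^{-1/2}$, and its error oscillates at that order. The same oscillations are well documented for binomial trees \cite{DD,Wal}.

We prove that these examples are not typical. Let $V_1,\dots,V_q$ be the columns of $\sigma$ and $V_0$ the Stratonovich drift. H\"ormander's condition asks that $V_1,\dots,V_q$ and the brackets of $V_0,\dots,V_q$ span $\R^d$ at $x_0$. Our condition is obtained by deleting $V_1,\dots,V_q$ from this list: \emph{the brackets alone span $\R^d$ at $x_0$}. It is generic and does not require ellipticity. Under it, for every consistent scheme with bounded innovations, there are Schwartz functions $\pi_k$ such that, for all $R$,
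\begin{equation}\label{intro}
\sup_{A\ \mathrm{convex}}\Big|\P(X^n_T\in A)-\P(X_T\in A)-\sum_{k=1}^{R-1}n^{-k/2}\int_A\pi_k\Big|\le C_R\,n^{-R/2}.
\end{equation}
For \eqref{euler} the odd terms vanish. Thus \eqref{intro} is a complete Edgeworth expansion with no Cram\'er condition on the noise. For analytic coefficients we also prove a converse: if H\"ormander's condition holds and ours does not, then for small $T$ some coin-tossing scheme is stuck at the order $n^{-1/2}$.

To our knowledge, even the rate $1/n$ for \eqref{euler} is new for general nonlinear equations, already in dimension one. The closest results without a Cram\'er condition concern weighted sums of independent variables \cite{ABZ,KS} and local limit theorems on nilpotent groups \cite{DH,BB}. For uniformly elliptic equations, Blanchet, Jin and Liu \cite{BJL} have recently removed the bias altogether, by exact sampling from Gaussian and uniform variables. Our result is of a different kind: it describes the classical schemes themselves.

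The main step is to show that the characteristic function of $X^n_T$ is negligible at all frequencies between $n^\delta$ and $n^K$. If it were not, some rapidly oscillating function would be almost invariant under typical blocks of steps, and hence under commutators of such blocks. A block imitates a Brownian flow only to a modest relative accuracy. But commutators preserve \emph{relative} accuracy, so deep commutators produce displacements of size $n^{-K}$ in all directions. No function oscillating at that scale is almost invariant under them. Passing from flows to their commutators in $L^2$ is H\"ormander's original idea \cite{Hor}. Producing very small group elements by commutators is the idea of the Solovay-Kitaev theorem \cite{Kit}, used for spectral gaps on compact groups by Dolgopyat \cite{Dol} and Varj\'u \cite{Var}.

Section 2 contains the decay of the characteristic function, the expansion and the converse. In Section 3 we apply them to the estimation of quantiles. Section 4 checks the bracket condition on examples, and Section 5 collects the auxiliary estimates.

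\section{Main results}

\subsection{Notations and hypotheses}

For vector fields we write $\nabla_VV'=(\nabla V')V$ and $[V,V']=\nabla_VV'-\nabla_{V'}V$, so that $V_0=b-\frac12\sum_{a=1}^q\nabla_{V_a}V_a$. For $I=(i_1,\dots,i_j)\in\{0,\dots,q\}^j$ we set
\[
V_I=[V_{i_1},[V_{i_2},\dots,[V_{i_{j-1}},V_{i_j}]\dots]].
\]
The \emph{length} of $I$ is $j$. Its \emph{weight} is $j$ plus the number of zeros in $I$. We write $B_r$ for the ball of center $x_0$ and radius $r$, and $\|\cdot\|$ for the norm of $L^2(\R^d)$. A quantity is $O(n^{-\infty})$ if it is $O(n^{-p})$ for every $p$.

A \emph{scheme} is a Markov chain
\[
Y_0=x_0,\qquad Y_{k+1}=G(\sqrt\Delta,Y_k,U_{k+1}),\qquad X^n_T:=Y_n,
\]
where the $U_k$ are independent copies of a random variable $U$ with values in some measurable space. We denote by $\Phi_k$ the random map $Y_0\mapsto Y_k$. The assumptions are the following.

\begin{trivlist}
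\item[\hyp{A}] The coefficients $b,\sigma$ are smooth, and their derivatives of every order $\geq1$ are bounded.
\item[\hyp{B}] The vectors $V_I(x_0)$, with $I$ of length at least two, span $\R^d$.
\item[\hyp{S-1}] The map $G(s,x,u)$ is measurable, and smooth in $(s,x)\in[-s_0,s_0]\times\R^d$. For $j\ge0$ and $|\nu|\ge1$, uniformly in $(s,x,u)$,
\[
|\partial_s^jG|\le C_j(1+|x|),\qquad |\partial_s^j\partial_x^\nu G|\le C_{j,\nu}.
\]
\item[\hyp{S-2}] There is a bounded $\R^q$-valued function $\zeta$ with $\E\zeta(U)=0$ and $\E[\zeta(U)\zeta(U)^T]=I_q$ such that
\[
G(0,x,u)=x,\qquad \partial_sG(0,x,u)=\sigma(x)\zeta(u),\qquad \tfrac12\E\,\partial_s^2G(0,x,U)=b(x).
\]
\end{trivlist}

We write \hyp{S} for the last two, and $\zeta_k=\zeta(U_k)$. The scheme is \emph{symmetric} if $G(-s,x,U)$ and $G(s,x,U)$ have the same law for all $(s,x)$. The scheme \eqref{euler} satisfies \hyp{S} and is symmetric.

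Condition \hyp{B} improves itself, by the Frattini argument of nilpotent group theory.

\begin{LEMME}\label{deep}
Under \hyp{B}, for every $j$, the vectors $V_I(x_0)$ with $I$ of length at least $j$ span $\R^d$.
\end{LEMME}

\begin{proof}
Let $\g=\g^1$ be the real Lie algebra generated by $V_0,\dots,V_q$, and let $\g^{j+1}=[\g,\g^j]$. Then $\g^j$ is spanned by the $V_I$ of length at least $j$. The fields of $\g$ that vanish at $x_0$ form a subalgebra $\h$, and \hyp{B} gives $\g=\h+\g^2$. If $\g=\h+\g^j$, then $\g^2=[\h+\g^j,\h+\g^j]\subset\h+\g^{j+1}$, so that $\g=\h+\g^{j+1}$. Hence $\g=\h+\g^j$ for all $j$. It remains to evaluate at $x_0$.
\end{proof}

\subsection{Decay of the characteristic function}

\begin{THM}\label{decay}
Assume \hyp{A}, \hyp{B} and \hyp{S}. For all $\delta\in(0,1]$ and all integers $K\ge1$,
\[
\sup_{n^\delta\le|\xi|\le n^K}\big|\E\, e^{i\xi\cdot X^n_T}\big|=O(n^{-\infty}).
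\]
\end{THM}

\begin{proof}
Fix an arbitrary integer $N\ge1$, and let $\lambda=|\xi|\in[n^\delta,n^K]$. Constants may depend on $\delta$, $K$ and $N$, but not on $n$ or $\xi$. Throughout, $n$ is large.

\medskip\noindent\emph{Step 1: parameters and localization.}
Set $w_1=20(K+1)$. By Lemma \ref{deep} and continuity, there are $w_2\ge w_1$ and $r>0$ such that
\begin{equation}\label{span}
|z|\le C\sum_{I:\ w_1\le\mathrm{weight}(I)\le w_2}|V_I(x)\cdot z|,\qquad x\in B_{2r},\ z\in\mathbb C^d .
\end{equation}
We put
\[
\kappa=\frac{\delta}{2w_2},\qquad \epsilon=\frac\kappa{10},\qquad m=\lfloor n^{1-\kappa}\rfloor,\qquad \rho=\lambda^{-1}n^{-3\epsilon}\in[n^{-K-1},n^{-\delta}].
\]

Take cut-off functions $\chi\in C_c^\infty(B_r)$ and $\tilde\chi\in C_c^\infty(B_{4r})$, equal to $1$ on $B_{r/2}$ and on $B_{3r}$ respectively. The scheme
\[
\tilde G(s,x,u)=x+\tilde\chi(x)\big(G(s,x,u)-x\big)
\]
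satisfies \hyp{S} for the coefficients $\tilde\chi b$ and $\tilde\chi\sigma$. Its steps are diffeomorphisms equal to the identity outside $B_{4r}$. We call $\tilde\Phi_k$ its $k$-step random map. For the rest of the proof, $\sigma$ and the $V_I$ refer to the localized coefficients. This does not affect \eqref{span}. Define
\[
F(y)=\E\, e^{i\xi\cdot\Phi_{n-m}(y)},\qquad v_k(x)=\E\big[(\chi F)(\tilde\Phi_k(x))\big],\qquad 0\le k\le m .
\]
The functions $v_k$ are supported in $B_{4r}$. Since $m\Delta\le Tn^{-\kappa}$, Lemma \ref{moments} shows that the chain leaves $B_{r/2}$ during its first $m$ steps with probability $O(n^{-\infty})$. Therefore
\begin{equation}\label{reduc}
\E\, e^{i\xi\cdot X^n_T}=v_m(x_0)+O(n^{-\infty}).
\end{equation}

\medskip\noindent\emph{Step 2: the functions $v_k$ oscillate at frequency $\lambda$.}
We claim that, for $k\le m$ and every $j\in\mathbb Z$,
\begin{equation}\label{sob}
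\|v_k\|_{H^j}\le C_j\lambda^j,\qquad \|\nabla v_k\|_{L^2(\R^d\setminus B_{2r})}=O(n^{-\infty}).
\end{equation}
Write $v_k=\E[(\chi\circ\tilde\Phi_k)\,e^{i\phi}]$ with $\phi=\xi\cdot(\Phi_{n-m}\circ\tilde\Phi_k)$, the two random maps being independent. By Lemma \ref{moments}, the following quantities have moments of all orders bounded uniformly in $x$: the derivatives of $\chi\circ\tilde\Phi_k$, the derivatives of positive order of $\phi/\lambda$, and $\lambda/|\nabla\phi|$.

For $j\ge0$ the first bound follows by differentiating under the expectation. For $j<0$, test $v_k$ against a smooth function $\psi$, and integrate by parts $|j|$ times with the operator $(i|\nabla\phi|^2)^{-1}\nabla\phi\cdot\nabla$, which leaves $e^{i\phi}$ unchanged. This gives $|\int v_k\psi|\le C\lambda^{j}\|\psi\|_{H^{|j|}}$.

If $x\notin B_{2r}$, then $\chi\circ\tilde\Phi_k$ and its gradient vanish at $x$ unless $|\tilde\Phi_k(x)-x|\ge r$. This event has probability $O(n^{-\infty})$, so the second bound follows from the Cauchy-Schwarz inequality.

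By Sobolev embedding and interpolation,
\[
|v_m(x_0)|\le C\|v_m\|^{1/2}\|v_m\|_{H^{d+1}}^{1/2}\le C\|v_m\|^{1/2}n^{K(d+1)/2}.
\]
In view of \eqref{reduc}, and since $N$ is arbitrary, it suffices to prove that $\|v_m\|<n^{-N}$ for $n$ large. We assume from now on that $\|v_m\|\ge n^{-N}$, and we derive a contradiction.

\medskip\noindent\emph{Step 3: an almost invariant function.}
The Jacobian determinant of the inverse of one step is $1-\sqrt\Delta\,\mathrm{div}(\sigma\zeta)+O(\Delta)$, whose mean is $1+O(\Delta)$. By a change of variables and independence, $\E\|\psi\circ\tilde\Phi_j\|^2\le e^{C_1j\Delta}\|\psi\|^2$ for all $\psi\in L^2$. Set $e_k=e^{-C_1k\Delta}\|v_k\|^2$. Since $v_{k+j}=\E[v_k\circ\tilde\Phi_j]$,
\begin{equation}\label{variance}
\E\|v_k\circ\tilde\Phi_j-v_{k+j}\|^2=\E\|v_k\circ\tilde\Phi_j\|^2-\|v_{k+j}\|^2\le e^{C_1(k+j)\Delta}(e_k-e_{k+j}).
\end{equation}
In particular $(e_k)$ is non-increasing. Moreover $e_0/e_m\le Cn^{2N}$.

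The interval $[0,m]$ contains $\lfloor n^\kappa\rfloor$ consecutive integer intervals of length at least $n^{1-2\kappa}/2$. On one of them, say $\mathcal J$, the ratio of the first to the last value of $e_k$ is at most $(Cn^{2N})^{1/\lfloor n^\kappa\rfloor}\le1+C\eta$, where
\[
\eta=n^{-\kappa}\log n .
\]
Let $k_0$ be an integer nearest to the middle of $\mathcal J$, and set $v=v_{k_0}$. By \eqref{variance},
\begin{equation}\label{invariance}
\E\|v_k\circ\tilde\Phi_j-v_{k+j}\|^2\le C\eta\|v\|^2\qquad\text{whenever } k,\,k+j\in\mathcal J .
\end{equation}

We also have $\|v\|\ge cn^{-N}$. For an integer $p\ge2$, interpolation and \eqref{sob} give
\[
\|v\|_{H^1}\ge\|v\|^{1+1/p}\|v\|_{H^{-p}}^{-1/p}\ge c\lambda\|v\|^{1+1/p},\qquad
\|v\|_{H^j}\le C\lambda^j\|v\|^{1-j/p}\quad(j=1,2).
\]
Choose $p>3N/\epsilon$. As $\lambda\ge n^\delta$ and $\epsilon<\delta$, we obtain
\begin{equation}\label{freq}
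\tfrac12\lambda n^{-\epsilon}\|v\|\le\|\nabla v\|\le\lambda n^{\epsilon}\|v\|,\qquad \|\nabla^2v\|\le\lambda^2n^{\epsilon}\|v\|.
\end{equation}

\medskip\noindent\emph{Step 4: blocks that imitate the flows.}
Fix an integer $w\in[w_1,w_2]$, and set $L=\lceil\rho^{2/w}/\Delta\rceil$ and $\tau=\sqrt{L\Delta}$. The choice of the parameters gives
\begin{equation}\label{scales}
\Delta^{1/10}\le\tau\le2n^{-2\kappa},\qquad \rho\le\tau^w\le2\rho,\qquad \tau^{-8}\le L\le Cn^{1-4\kappa}.
\end{equation}
With $J=4^{w_2}$, all the times $k_0+jL$, $|j|\le J+1$, belong to $\mathcal J$.

A \emph{block} $\omega$ is a possible value of $(U_1,\dots,U_L)$. Let $\Psi_\omega$ be the corresponding value of $\tilde\Phi_L$. Let $S(\omega)=L^{-1/2}\sum_{k\le L}\zeta_k$, and let $c_{aa'}(\omega)$ and $\mathcal R(\omega)$ be the areas and the remainder of Lemma \ref{block}. We say that $\omega$ is \emph{good} if
\begin{gather}
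\|v_{k_0+jL}\circ\Psi_\omega-v_{k_0+(j+1)L}\|\le C_2\sqrt\eta\,\|v\|\qquad\text{for all }|j|\le J,\label{good1}\\
|S(\omega)|+\sum_{a<a'}|c_{aa'}(\omega)|+\tau^{-3}\|\mathcal R(\omega)\|_{C^{3w_2}}\le C_2 .\notag
\end{gather}
By \eqref{invariance}, Lemma \ref{block}, \eqref{scales} and Markov's inequality, a random block is good with probability at least $0.99$ if $C_2$ is a large enough constant.

Let $\mathcal N\subset\R^q$ be the open neighborhood of radius $\beta=C_3L^{-1/6}$ of the set $\{S(\omega):\omega\text{ good}\}$. There is a smooth $\psi:\R^q\to[0,1]$ that equals $1$ on this set, vanishes outside $\mathcal N$, and satisfies $|\nabla^3\psi|\le C\beta^{-3}$. If $Z$ is a standard Gaussian vector, Lindeberg's replacement argument gives $|\E\psi(S)-\E\psi(Z)|\le CL^{-1/2}\beta^{-3}$. For $C_3$ large we thus have $\P(Z\in\mathcal N)\ge0.9$.

It follows that $\mathcal N$ meets $-\mathcal N$. It also meets $\mathcal N+\mathbf e_a$ for each basis vector $\mathbf e_a$, because the total variation distance between $Z$ and $Z+\mathbf e_a$ is less than $1/2$. Since $L^{-1/6}\le\tau^{4/3}$, there are good blocks $\omega_a,\omega_a'$, $0\le a\le q$, such that
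\[
S(\omega_0)+S(\omega_0')=O(\tau^{4/3}),\qquad S(\omega_a)-S(\omega_a')=\mathbf e_a+O(\tau^{4/3})\quad(1\le a\le q).
\]
Define
\[
\Gamma_0=\Psi_{\omega_0'}\circ\Psi_{\omega_0},\qquad \Gamma_a=\Psi_{\omega_a}\circ\Psi_{\omega_a'}^{-1}\quad(1\le a\le q).
\]
The expansion \eqref{blockexp} gives, in the norm of $C^{3w_2-2}$,
\begin{equation}\label{gen}
\Gamma_a=\id+\tau V_a+O(\tau^{2})\quad(1\le a\le q),\qquad \Gamma_0=\id+\tau^2V_0^*+O(\tau^{7/3}),
\end{equation}
where
\[
V_0^*=2V_0+\sum_{a<a'}\big(c_{aa'}(\omega_0)+c_{aa'}(\omega_0')\big)[V_a,V_{a'}].
\]
To check the formula for $\Gamma_0$, put $V=\sigma S(\omega_0)$ and $V'=\sigma S(\omega_0')=-V+O(\tau^{4/3})$. The first order term of the composition is $\tau(V+V')=O(\tau^{7/3})$. Apart from $\tau^2V_0^*$, its second order term is $\tau^2(\frac12\nabla_VV+\frac12\nabla_{V'}V'+\nabla_VV')=O(\tau^{10/3})$.

\medskip\noindent\emph{Step 5: commutators.}
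Let $V_I^*$ be the bracket obtained from $V_I$ on replacing $V_0$ by $V_0^*$. Starting from the $\Gamma_i$, define recursively
\[
\Gamma_{(i,I)}=\Gamma_I\circ\Gamma_i\circ\Gamma_I^{-1}\circ\Gamma_i^{-1}.
\]
Let $I$ have weight $w$. Each application of Lemma \ref{commutator} costs two derivatives and preserves the relative error $\tau^{1/3}$ of \eqref{gen}. Hence
\begin{equation}\label{small}
\Gamma_I=\id+\tau^wV_I^*+O(\tau^{w+1/3})\quad\text{in }C^1 .
\end{equation}

On the other hand, $\Gamma_I$ is a composition of at most $J$ maps $\Psi_\omega^{\pm1}$ with $\omega$ good. The exponents add up to zero, because $\Gamma_I$ is a commutator. Composition with any of these maps multiplies the $L^2$ norm by at most $2$. By \eqref{good1}, composition with $\Psi_\omega^{\pm1}$ therefore sends $v_{k_0+jL}$ to $v_{k_0+(j\pm1)L}$, up to an error $O(\sqrt\eta\|v\|)$ in $L^2$. Applying the factors one after the other, we come back to the index $k_0$ and find
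\begin{equation}\label{fixed}
\|v\circ\Gamma_I-v\|\le C\sqrt\eta\,\|v\| .
\end{equation}

Put $\varphi=\Gamma_I-\id$. Taylor's formula and the changes of variables $x\mapsto x+t\varphi(x)$, $t\in[0,1]$, give
\[
\|v\circ\Gamma_I-v-\varphi\cdot\nabla v\|\le C\|\varphi\|_\infty^2\|\nabla^2v\|.
\]
Combining this with \eqref{scales}, \eqref{small} and \eqref{fixed}, and then using \eqref{freq} and $\kappa=10\epsilon$, we get
\begin{equation}\label{oneI}
\begin{aligned}
\|V_I^*\cdot\nabla v\|&\le C\big(\rho^{-1}\sqrt\eta\,\|v\|+\tau^{1/3}\|\nabla v\|+\rho\|\nabla^2v\|\big)\\
&\le C\lambda n^{-2\epsilon}\sqrt{\log n}\,\|v\| .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 6: conclusion.}
The field $V_0$ is a linear combination, with bounded coefficients, of $V_0^*$ and of the $[V_a,V_{a'}]$, all of which have weight two. By the Jacobi identity, each $V_I$ of weight $w$ is then a linear combination, with bounded coefficients, of the $V^*_{I'}$ of weight $w$. So \eqref{oneI} also holds for $V_I$.

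The function $v$ was chosen before $w$. We may therefore sum over all $I$ of weight between $w_1$ and $w_2$. Using \eqref{span} on $B_{2r}$, and \eqref{sob} together with $\|v\|\ge cn^{-N}$ outside $B_{2r}$, we obtain
\[
\|\nabla v\|\le C\lambda n^{-2\epsilon}\sqrt{\log n}\,\|v\|.
\]
For $n$ large this contradicts the lower bound in \eqref{freq}.
\end{proof}

\subsection{Expansion of the weak error}

The law of $X^n_T$ may have finite support, so some regularity of the test function is unavoidable. Very little is needed. For a bounded real Borel function $f$, let $f^+_\varepsilon(x)$ and $f^-_\varepsilon(x)$ be its supremum and infimum on the open ball of center $x$ and radius $\varepsilon$, and set
\[
\mathrm{osc}_f(\varepsilon)=\int_{\R^d}\frac{f^+_\varepsilon(x)-f^-_\varepsilon(x)}{(1+|x|)^{d+1}}\,dx .
\]

\begin{THM}\label{main}
Assume \hyp{A}, \hyp{B} and \hyp{S}. There are real Schwartz functions $\pi_0,\pi_1,\dots$, where $\pi_0$ is the density of $X_T$, with the following property. For all integers $R,K\ge1$ there is $C$ such that, for all $n$ and all bounded Borel $f$,
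\begin{equation}\label{expansion}
\Big|\E f(X^n_T)-\sum_{k=0}^{R-1}n^{-k/2}\int f\pi_k\Big|\le C\Big(\|f\|_\infty\,n^{-R/2}+\mathrm{osc}_f(n^{-K})\Big).
\end{equation}
If the scheme is symmetric, then $\pi_k=0$ for odd $k$.
\end{THM}

\begin{proof}
Let $\phi_n(\xi)=\E\, e^{i\xi\cdot X^n_T}$. Let $\Lambda_k$ be the functionals of Lemma \ref{smooth}, and let $\hat\pi_k(\xi)$ be the value of $\Lambda_k$ at $x\mapsto e^{i\xi\cdot x}$. That lemma gives
\begin{equation}\label{low}
\Big|\phi_n(\xi)-\sum_{k<R}n^{-k/2}\hat\pi_k(\xi)\Big|\le Cn^{-R/2}(1+|\xi|)^{N_R}.
\end{equation}

We first show that $\hat\pi_k$ is a Schwartz function. Take $R=k+4$ and any $\delta\in(0,1/N_R)$. For $|\xi|$ large, choose $n$ with $(Rn)^\delta\le|\xi|\le(2Rn)^\delta$. Apply \eqref{low} and Theorem \ref{decay} with $n,2n,\dots,Rn$ steps, and invert the Vandermonde matrix $(j^{-l/2})_{1\le j\le R,\,0\le l<R}$. This yields $n^{-k/2}|\hat\pi_k(\xi)|\le Cn^{1-R/2}$, so that
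\[
|\hat\pi_k(\xi)|\le Cn^{-1}\le C|\xi|^{-1/\delta}.
\]
Thus $\hat\pi_k$ decreases rapidly. Its derivative of order $\nu$ is the value of $\Lambda_k$ at $(ix)^\nu e^{i\xi\cdot x}$, which grows at most polynomially in $\xi$. By the interpolation inequality between derivatives on unit balls, all the derivatives decrease rapidly. Hence $\hat\pi_k(\xi)=\int e^{i\xi\cdot x}\pi_k(x)dx$ for a Schwartz function $\pi_k$, which is real because $\Lambda_k$ is. The statements on $\pi_0$ and on the odd terms follow from Lemma \ref{smooth}.

We now use the classical smoothing argument for Edgeworth expansions \cite{BhR}. Since $\mathrm{osc}_f$ is non-decreasing, we may assume $K\ge R+2$. Let $\varepsilon=n^{-K}$. Let $\Xi$ be independent of the scheme, with a smooth density compactly supported in the open unit ball, and let $\bar p_n$ be the density of $X^n_T+\varepsilon\Xi$. Put $p_{n,R}=\sum_{k<R}n^{-k/2}\pi_k$ and $\delta=1/(N_{R+2}+2d)$. We bound the integral of the modulus of the Fourier transform of $\bar p_n-p_{n,R+2}$ on three regions.

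\begin{trivlist}
\item[-] On $|\xi|\le n^\delta$ we use \eqref{low} and $|\E e^{i\varepsilon\xi\cdot\Xi}-1|\le\varepsilon|\xi|$. The contribution is at most $Cn^{-R/2-1+\delta(N_{R+2}+d)}+C\varepsilon$.
\item[-] On $n^\delta\le|\xi|\le n^{K+1}$ the contribution is $O(n^{-\infty})$, by Theorem \ref{decay} and the decay of the $\hat\pi_k$.
\item[-] On $|\xi|\ge n^{K+1}$ it is $O(n^{-\infty})$, by the decay of the $\hat\pi_k$ and of the characteristic function of $\Xi$.
\end{trivlist}

Fourier inversion gives $\|\bar p_n-p_{n,R+2}\|_\infty\le Cn^{-R/2-\delta d}$. Outside the ball $\{|x|\le n^\delta\}$, both functions have $L^1$ norm $O(n^{-\infty})$, by Lemma \ref{moments} and the decay of the $\pi_k$. Therefore $\|\bar p_n-p_{n,R}\|_{L^1}\le Cn^{-R/2}$. Finally,
\[
f^-_\varepsilon(X^n_T+\varepsilon\Xi)\le f(X^n_T)\le f^+_\varepsilon(X^n_T+\varepsilon\Xi).
\]
So the left-hand side of \eqref{expansion} is at most $C\|f\|_\infty n^{-R/2}+\int(f^+_\varepsilon-f^-_\varepsilon)|p_{n,R}|$. We conclude since $|p_{n,R}(x)|\le C(1+|x|)^{-d-1}$.
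\end{proof}

\begin{COROL}\label{convex}
Under \hyp{A}, \hyp{B} and \hyp{S}, the expansion \eqref{intro} holds for all $R$. If $\E f(X^n_T)-\E f(X_T)=O(n^{-p})$ for each $f\in C_c^\infty$, then
\[
\sup_{A\ \mathrm{convex}}|\P(X^n_T\in A)-\P(X_T\in A)|=O(n^{-p}).
\]
In particular this holds with $p=1$ for the scheme \eqref{euler}.
\end{COROL}

\begin{proof}
The $\varepsilon$-neighborhood of the boundary of a convex set meets each unit cube in a set of volume at most $C_d\,\varepsilon$. Hence $\mathrm{osc}_{\ind_A}(\varepsilon)\le C\varepsilon$ uniformly over convex Borel sets $A$, and \eqref{expansion} with $K=R$ gives \eqref{intro}. Applied to $f\in C_c^\infty$, the expansion shows that an error $O(n^{-p})$ forces $\pi_k=0$ for $1\le k<2p$. For \eqref{euler}, $\pi_1=0$ by symmetry.
\end{proof}

\begin{REM}
Since $K$ is arbitrary, the last term of \eqref{expansion} is negligible as soon as $\mathrm{osc}_f(\varepsilon)=O(\varepsilon^\gamma)$ for some $\gamma>0$. This covers all bounded H\"older functions, and all sets whose boundary is compact with upper box dimension less than $d$. The expansion also contains a local limit theorem at every polynomial scale. For a bounded convex set $A$ and $K\ge1$, uniformly in $y$,
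\[
\P(X^n_T\in y+n^{-K}A)=n^{-Kd}\big(|A|\,\pi_0(y)+O(n^{-1/2})\big).
\]
\end{REM}

\subsection{Necessity of the bracket condition}

We use Nagano's theorem \cite{Nag}. Given a Lie algebra of real analytic vector fields, through every point there passes an analytic submanifold whose tangent space, at each of its points, is the set of values of the algebra there.

\begin{THM}\label{converse}
Assume \hyp{A}. Suppose that $b$ and $\sigma$ are real analytic near $x_0$ and satisfy H\"ormander's condition at $x_0$.
\begin{enumerate}
\item Condition \hyp{B} fails if and only if there is an analytic function $y$ near $x_0$, with $\nabla y(x_0)\ne0$, such that $V_i\cdot\nabla y$ is a constant $c_i$ for $0\le i\le q$. In that case $c=(c_1,\dots,c_q)\neq0$, and $y(X_t)=y(x_0)+c_0t+c\cdot W_t$ until $X$ leaves the domain of $y$.
\item If \hyp{B} fails and $T$ is small enough, there are a symmetric scheme satisfying \hyp{S}, driven by $q$ coin tosses per step, and Lebesgue-null sets $A_n$, such that for $n$ large
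\[
\mathrm{osc}_{\ind_{A_n}}(\varepsilon)\le C\varepsilon\quad\text{for all }\varepsilon>0,\qquad \P(X^n_T\in A_n)\ge C^{-1}n^{-1/2}.
\]
Hence \eqref{expansion} fails for $R=2$, whatever the functions $\pi_k$.
\end{enumerate}
\end{THM}

\begin{proof}
1. If $y$ exists, all brackets of length at least two annihilate it, so \hyp{B} fails. H\"ormander's condition then forces $c\ne0$, and the formula for $y(X_t)$ is the Stratonovich chain rule.

Conversely, let $z\neq0$ be orthogonal to the values at $x_0$ of all the fields of $\g^2$. The linear form $V\mapsto z\cdot V(x_0)$ vanishes on $[\g,\g]$. Therefore the fields
\[
V+\big(z\cdot V(x_0)\big)\,\partial_{d+1},\qquad V\in\g,
\]
form a Lie algebra, analytic near $(x_0,0)\in\R^{d+1}$. Their values at that point fill the hyperplane $\{(x,z\cdot x):x\in\R^d\}$. The integral manifold through $(x_0,0)$ is thus locally the graph of an analytic function $y$ with $\nabla y(x_0)=z$. Tangency to this graph means that $V\cdot\nabla y=z\cdot V(x_0)$ for all $V\in\g$.

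2. Let $U$ be uniform on $\{-1,1\}^q$, and let $\zeta(u)=Ou$, where $O$ is an orthogonal matrix with first column $c/|c|$. Then $c\cdot\zeta(u)=|c|u^1$. For $x$ near $x_0$ and $s$ small, let $G_1(s,x,u)$ be the time-one flow of the field $s\sigma\zeta(u)+s^2V_0$, started at $x$. Put
\[
G=\chi G_1+(1-\chi)\big(x+s\sigma(x)\zeta(u)+s^2b(x)\big),
\]
where $\chi$ is a cut-off with small support, equal to $1$ on a ball $B_r$ on whose closure $\nabla y\neq0$. We have $\frac12\E\,\partial_s^2G_1(0,x,U)=V_0+\frac12\sum_a\nabla_{V_a}V_a=b$. So $G$ satisfies \hyp{S}, and it is symmetric.

While the chain is in $B_r$, each step increases $y$ by $c_0\Delta\pm|c|\sqrt\Delta$. For $T$ small, Lemma \ref{moments} shows that the chain stays in $B_r$ up to step $n$ with probability at least $1/2$. On this event $y(X^n_T)$ belongs to a bounded part of the lattice $y(x_0)+c_0T+|c|\sqrt\Delta\,\mathbb Z$, which has $O(\sqrt n)$ points. One of the sets $\{x\in B_r:y(x)=\text{const}\}$ therefore has probability at least $C^{-1}n^{-1/2}$. We take it as $A_n$. The bound on the oscillation holds because $\nabla y$ does not vanish.
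\end{proof}

\section{Application: Estimation of quantiles with discrete innovations}

We assume \hyp{A}, \hyp{B} and \hyp{S}. Set $\alpha=1$ if the scheme is symmetric, and $\alpha=1/2$ otherwise. Let $F$ and $F^n$ be the distribution functions of the last components of $X_T$ and $X^n_T$. For a level $\ell\in(0,1)$, define
\[
\theta^*=\inf\{\theta:F(\theta)\ge\ell\},\qquad \theta^{*,n}=\inf\{\theta:F^n(\theta)\ge\ell\}.
\]
By Theorem \ref{main}, $F$ is smooth. We add the usual non-degeneracy assumption.
\begin{trivlist}
\item[\hyp{Q}] There are a compact interval $D$, containing $\theta^*$ in its interior, and $\mu>0$ such that $F'>\mu$ on $D$.
\end{trivlist}

\subsection{Expansion of the implicit discretization error}

The argument of \cite{FH} differentiates $F^n$, which here may be a step function. We replace differentiability by monotonicity.

\begin{PROP}\label{implicit}
Under \hyp{Q} there are constants $C_k$ such that, for every $R\ge1$,
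\[
\theta^{*,n}=\theta^*+\sum_{k=1}^{R-1}\frac{C_k}{n^{\alpha k}}+O(n^{-\alpha R}).
\]
\end{PROP}

\begin{proof}
Corollary \ref{convex} provides smooth functions $F_0=F,F_1,F_2,\dots$ such that
\begin{equation}\label{cdf}
\sup_\theta|F^n(\theta)-\bar F(\theta,n^{-\alpha})|\le Cn^{-\alpha R},\qquad \bar F(\theta,z):=\sum_{k<R}z^kF_k(\theta).
\end{equation}
For $z$ small, $\partial_\theta\bar F\ge\mu$ on $D$. The implicit function theorem gives a smooth function $\vartheta$ with $\vartheta(0)=\theta^*$ and $\bar F(\vartheta(z),z)=\ell$. Put $\vartheta_n=\vartheta(n^{-\alpha})$. By \eqref{cdf}, for $C'>C/\mu$ and $n$ large,
\[
F^n(\vartheta_n-C'n^{-\alpha R})<\ell<F^n(\vartheta_n+C'n^{-\alpha R}).
\]
Hence $|\theta^{*,n}-\vartheta_n|\le C'n^{-\alpha R}$. Taylor's formula for $\vartheta$ ends the proof. The $C_k$ do not depend on $R$, by uniqueness of asymptotic expansions.
\end{proof}

\subsection{Multi-step Richardson-Romberg stochastic approximation}

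Let $(\mathcal X^n_p)_{p\ge1}$ be independent copies of the last component of $X^n_T$, and let $\Pi_D$ be the projection on $D$. Starting from a point $\theta^n_0\in D$, define
\[
\theta^n_{p+1}=\Pi_D\Big[\theta^n_p-\gamma_{p+1}\big(\ind_{\{\mathcal X^n_{p+1}\le\theta^n_p\}}-\ell\big)\Big],\qquad \gamma_p=\gamma_0/p,\quad \mu\gamma_0>1 .
\]
As in \cite{Pag,FH}, let $\mathbf w_1,\dots,\mathbf w_R$ solve the Vandermonde system $\sum_r\mathbf w_r=1$ and $\sum_r\mathbf w_rr^{-\alpha k}=0$ for $1\le k<R$.

\begin{THM}\label{rr}
Under \hyp{Q}, for $n$ large, all $M\ge1$ and any coupling of the $R$ algorithms,
\[
\E\Big[\Big|\sum_{r=1}^R\mathbf w_r\theta^{rn}_M-\theta^*\Big|^2\Big]^{1/2}\le C\big(M^{-1/2}+n^{-\alpha R}\big).
\]
The accuracy $\varepsilon$ is thus reached with $O(\varepsilon^{-2-1/(\alpha R)})$ steps of the scheme.
\end{THM}

\begin{proof}
By \eqref{cdf}, for $\theta\in D$,
\[
(\theta-\vartheta_n)(F^n(\theta)-\ell)\ge\mu|\theta-\vartheta_n|^2-Cn^{-\alpha R}|\theta-\vartheta_n|\ge\tfrac\mu2|\theta-\vartheta_n|^2-Cn^{-2\alpha R}.
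\]
Since $\Pi_D$ is a contraction that fixes $\vartheta_n$, the quantity $e_p=\E|\theta^n_p-\vartheta_n|^2$ satisfies
\[
e_{p+1}\le(1-\mu\gamma_{p+1})e_p+C\gamma_{p+1}n^{-2\alpha R}+\gamma_{p+1}^2 .
\]
The $e_p$ are bounded and $\mu\gamma_0>1$, so an induction gives $e_M\le C(M^{-1}+n^{-2\alpha R})$. By the choice of the weights and Taylor's formula, $\sum_r\mathbf w_r\vartheta_{rn}=\theta^*+O(n^{-\alpha R})$. The triangle inequality gives the estimate. The number of steps is $MnR(R+1)/2$, and we take $M\asymp\varepsilon^{-2}$ and $n\asymp\varepsilon^{-1/(\alpha R)}$.
\end{proof}

For \eqref{euler}, the estimator uses $O(\varepsilon^{-2-1/R})$ random bits. This is the exponent obtained in \cite{FH} with Gaussian increments and uniform ellipticity. A bias of order $n^{-1/2}$ would lead to the cost $\varepsilon^{-4}$.

\section{Illustration}

\noindent\emph{Scalar equations.} Let $d=q=1$ and $\sigma(x_0)\ne0$. In the Lamperti coordinate $y$ one has $V_1=\partial_y$ and $V_0=\beta\,\partial_y$, where $\beta=b/\sigma-\sigma'/2$. The iterated brackets of $V_1$ with $V_0$ are the fields $(\partial_y^j\beta)\partial_y$. So \hyp{B} holds as soon as some derivative of $\beta$ of positive order is nonzero at $x_0$. For analytic coefficients it fails only if $\beta$ is constant near $x_0$. Brownian motion and the Black-Scholes model, the standard examples of lattice oscillations, both belong to this exceptional class.

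\medskip\noindent\emph{Linear equations and genericity.} For $dX_t=\mathsf AX_t\,dt+\mathsf B\,dW_t$, the brackets of length at least two span the ranges of the matrices $\mathsf A^k\mathsf B$, $k\ge1$. Hence \hyp{B} holds if and only if $\mathsf A$ is invertible and $(\mathsf A,\mathsf B)$ satisfies Kalman's rank condition. Such pairs exist for all $d,q\ge1$. Some determinant of $d$ brackets is therefore a nonzero polynomial in finitely many derivatives of $(b,\sigma)$ at $x_0$. So \hyp{B} holds outside a proper algebraic set of jets.

\medskip\noindent\emph{Langevin dynamics.} Consider
\[
dx_t=p_t\,dt,\qquad dp_t=-(\nabla\mathcal V(x_t)+\gamma p_t)\,dt+dW_t,
\]
where the derivatives of $\mathcal V$ of order at least two are bounded. Then
\[
[V_a,V_0]=\partial_{x^a}-\gamma\partial_{p^a},\qquad [[V_a,V_0],V_0]+\gamma[V_a,V_0]=-\sum_{a'}\partial^2_{aa'}\mathcal V\;\partial_{p^{a'}} .
\]
Condition \hyp{B} holds if the Hessian of $\mathcal V$ is invertible at the initial position.

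\medskip\noindent\emph{Cubature on Wiener space.} Suppose in addition that $b$ and $\sigma$ are bounded. A cubature formula of degree $m\ge3$ consists of finitely many paths $\omega_u$ of bounded variation, with positive weights \cite{LV}. Let $G(s,x,u)$ be the value at time one of the solution, started at $x$, of
\[
dz=s^2V_0(z)\,d\omega_u^0+s\sum_{a=1}^qV_a(z)\,d\omega_u^a .
\]
This scheme satisfies \hyp{S} and has weak order $(m-1)/2$ for smooth test functions. Under \hyp{B}, Corollary \ref{convex} gives the same order for all convex sets, on a uniform time grid.

\begin{REM}
Our results concern Brownian limits, and do not cover the stable drivers also considered in \cite{FH}. The constants are not explicit, and they must blow up near the lattice examples. When \hyp{B} fails, a particular scheme or a particular marginal may still behave better than in Theorem \ref{converse}. We do not address that question.
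\end{REM}

\section{Technical results}

In this section \hyp{A} and \hyp{S} are in force, $\Delta$ is small, and the constants remain bounded when $T$ decreases. Condition \hyp{B} is not used.

\begin{LEMME}\label{moments}
For $p\ge2$, $|\nu|\ge1$, $k\Delta\le T$ and $x\in\R^d$,
\[
\E\max_{j\le k}|\Phi_j(x)-x|^p\le C(k\Delta)^{p/2}(1+|x|)^p,\qquad \E|\partial^\nu\Phi_k(x)|^p+\E|(\nabla\Phi_k(x))^{-1}|^p\le C .
\]
\end{LEMME}

\begin{proof}
By Taylor's formula in $s$, one step is $x+\sqrt\Delta\,\sigma(x)\zeta$ plus $\Delta$ times a function with linear growth and bounded derivatives. In particular the inverse of its Jacobian matrix is $I_d-\sqrt\Delta\,\nabla(\sigma\zeta)+O(\Delta)$. Each of the sequences $Z_k=\Phi_k(x)$, $\partial^\nu\Phi_k(x)$ and $(\nabla\Phi_k(x))^{-1}$ therefore satisfies
\[
Z_{k+1}=Z_k+\sqrt\Delta\,M_{k+1}+\Delta M'_{k+1},\qquad |M_{k+1}|+|M_{k+1}'|\le C(|Z_k|+Z'_k),
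\]
where $(M_k)$ is a sequence of martingale increments. Here $Z'_k=1$ in the first and third cases. In the second, $Z'_k$ is a polynomial in the norms of the derivatives of $\Phi_k$ of orders $1$ to $|\nu|-1$. Burkholder's inequality and Gronwall's lemma bound the moments of $Z_k$, by induction on $|\nu|$. Inserting the bound on $\Phi_k(x)$ into its recursion gives the first estimate.
\end{proof}

\begin{LEMME}\label{block}
Suppose that $G(s,x,u)=x$ for $x$ outside a fixed ball. Let $L\Delta\le T\wedge1$, and set
\[
\tau=\sqrt{L\Delta},\qquad S=\frac1{\sqrt L}\sum_{k=1}^L\zeta_k,\qquad V=\sigma S,\qquad c_{aa'}=\frac1{2L}\sum_{j<k\le L}(\zeta_j^a\zeta_k^{a'}-\zeta_j^{a'}\zeta_k^a).
\]
Then $S$ and the $c_{aa'}$ have bounded second moments, and
\begin{equation}\label{blockexp}
\Phi_L=\id+\tau V+\tau^2\Big(\tfrac12\nabla_VV+V_0+\sum_{a<a'}c_{aa'}[V_a,V_{a'}]\Big)+\mathcal R ,
\end{equation}
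where $\E\|\mathcal R\|^2_{C^l}\le C_l(\tau^3+\tau\sqrt\Delta)^2$ for every $l$.
\end{LEMME}

\begin{proof}
The second moments are bounded by orthogonality. In this proof, $O(\varepsilon)$ denotes a random field each of whose derivatives is bounded by $C\varepsilon$ in every $L^p(\P)$, uniformly in $x$. Put $\bar b(x,u)=\frac12\partial_s^2G(0,x,u)-b(x)$, so that $\E\bar b(x,U)=0$. Taylor's formula and Lemma \ref{moments} give
\[
\Phi_k-\Phi_{k-1}=\sqrt\Delta\,\sigma(\Phi_{k-1})\zeta_k+\Delta b(\Phi_{k-1})+\Delta\bar b(\Phi_{k-1},U_k)+O(\Delta^{3/2}).
\]
By Burkholder's inequality, the last two terms sum to $O(\tau\sqrt\Delta)$, and $\Phi_k-\id=O(\tau)$ for $k\le L$. Substituting this into the recursion gives $\Phi_k-\id=\sqrt\Delta\,\sigma\sum_{j\le k}\zeta_j+O(\tau^2)$. Substituting once more, with $\sigma$ expanded to first order, gives
\[
\Phi_L=\id+\tau V+\tau^2b+\Delta\sum_{a,a'}\sum_{j<k\le L}\zeta_j^a\zeta_k^{a'}\,\nabla_{V_a}V_{a'}+O(\tau^3+\tau\sqrt\Delta).
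\]
Now
\[
\frac1L\sum_{j<k\le L}\zeta_j^a\zeta_k^{a'}=\tfrac12S^aS^{a'}+c_{aa'}-\frac1{2L}\sum_{k\le L}\zeta_k^a\zeta_k^{a'},
\]
and the last average is $\frac12\delta_{aa'}+O(L^{-1/2})$. Since $c_{aa'}$ is antisymmetric and $\tau^2L^{-1/2}=\tau\sqrt\Delta$, we obtain \eqref{blockexp} with $\mathcal R=O(\tau^3+\tau\sqrt\Delta)$. The field $\mathcal R$ is supported in a fixed ball, so Sobolev embedding gives the bound in $C^l$.
\end{proof}

\begin{LEMME}\label{commutator}
Let $l\ge1$. Let $\Gamma=\id+\varphi$ and $\Gamma'=\id+\varphi'$, where $\|\varphi\|_{C^{l+2}}\le\varepsilon$ and $\|\varphi'\|_{C^{l+2}}\le\varepsilon'$, and $\varepsilon,\varepsilon'$ are small enough. Then
\[
\big\|\Gamma'\circ\Gamma\circ\Gamma'^{-1}\circ\Gamma^{-1}-\id-[\varphi,\varphi']\big\|_{C^l}\le C_l\,\varepsilon\varepsilon'(\varepsilon+\varepsilon').
\]
\end{LEMME}

\begin{proof}
By Taylor's formula, in $C^l$,
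\[
\Gamma'\circ\Gamma-\Gamma\circ\Gamma'=(\varphi'\circ\Gamma-\varphi')-(\varphi\circ\Gamma'-\varphi)=[\varphi,\varphi']+O(\varepsilon^2\varepsilon'+\varepsilon\varepsilon'^2).
\]
Compose on the right with $(\Gamma\circ\Gamma')^{-1}=\id+O(\varepsilon+\varepsilon')$, and use $\|[\varphi,\varphi']\|_{C^{l+1}}\le C\varepsilon\varepsilon'$.
\end{proof}

The last lemma is the expansion of Talay and Tubaro \cite{TT}, in the form that we need. Put
\[
|f|_{N,M}=\max_{|\nu|\le N}\sup_x\,(1+|x|)^{-M}|\partial^\nu f(x)| .
\]

\begin{LEMME}\label{smooth}
There are real linear functionals $\Lambda_k$ on the smooth functions with polynomially growing derivatives, with $\Lambda_0(f)=\E f(X_T)$, such that the following holds. For each $R$ there is $N_R\ge1$ such that, for every $M\ge0$,
\[
\sum_{k<R}|\Lambda_k(f)|+n^{R/2}\Big|\E f(X^n_T)-\sum_{k<R}n^{-k/2}\Lambda_k(f)\Big|\le C_{R,M}|f|_{N_R,M}.
\]
For a symmetric scheme, $\Lambda_k=0$ when $k$ is odd.
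\end{LEMME}

\begin{proof}
Let $\mathcal L$ and $(P_t)$ be the generator and the semigroup of \eqref{sde}. The derivatives of the stochastic flow have bounded moments, so $P_t$ is bounded for each norm $|\cdot|_{N,M}$, uniformly in $t\le T$. Put $s=\sqrt\Delta$ and $Qf(x)=\E f(G(s,x,U))$. By \hyp{S}, the Taylor expansion of $Q$ in $s$ is
\[
I+s^2\mathcal L+\sum_{j\ge3}s^j\mathcal L_j ,
\]
where $\mathcal L_j$ is a differential operator of order at most $j$, whose coefficients and their derivatives grow polynomially. The remainder at order $j$ is bounded by $Cs^j|f|_{j,M}(1+|x|)^{M+j}$.

Let $u_0(t)=P_tf$. For $k\ge1$, define $u_k$ by Duhamel's formula as the solution of
\[
\partial_tu_k=\mathcal Lu_k+\sum_{j=3}^{k+2}\mathcal L_ju_{k+2-j}-\sum_{2\le j\le1+k/2}\frac1{j!}\partial_t^ju_{k+2-2j},\qquad u_k(0)=0 .
\]
By induction, each space-time derivative of $u_k$ is bounded by $C|f|_{N,M}$ times a power of $1+|x|$, for some $N$ that does not depend on $M$. Let $u=\sum_{k<R}s^ku_k$. These equations cancel the terms of orders $s^2,\dots,s^{R+1}$ in $Qu(t)-u(t+\Delta)$. Hence, for some $M'$,
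\[
|Qu(t,x)-u(t+\Delta,x)|\le Cs^{R+2}|f|_{N_R,M}(1+|x|)^{M'} .
\]
Summing over the $n$ steps and using Lemma \ref{moments}, we get $|\E f(X^n_T)-u(T,x_0)|\le Cs^R|f|_{N_R,M}$. We set $\Lambda_k(f)=T^{k/2}u_k(T,x_0)$. For a symmetric scheme $Q$ is even in $s$, so the $\mathcal L_j$ of odd index vanish. By induction, so do the $u_k$ of odd index.
\end{proof}

\end{document}
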